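\documentclass{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
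\newtheorem{remark}[theorem]{Remark}

\title{A square-root speed-up for\\ particle systems on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square-root speed-ups by explicit non-reversible lifts are usually obtained from convexity or symmetry, and for a single random walk one bottleneck can rule out any speed-up. We prove that these restrictions disappear for indistinguishable particles at positive density. The lift attaches a real momentum to each edge. It is local and makes the same mean number of jumps as the reversible process.

On every connected graph, the lifted exclusion process has $L^2$-relaxation time of order $\lambda^{-1/2}$ at a suitable refreshment rate, where $\lambda^{-1}$ is the relaxation time of the exclusion process. The constants depend only on the maximal degree and the density. For independent copies of an arbitrary finite reversible Markov chain, with at least one copy per state on average, we determine the best relaxation time of the lift up to universal constants. Hence every such chain admits a square-root speed-up once enough copies are run together. In the worst case, the exponent and the required number of copies are optimal among all lifts.

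The proofs rest on a criterion for hypocoercivity that uses the first- and second-order collapse simultaneously, and on a Bochner identity for the exclusion process that is valid on every graph.

\par\vspace\baselineskip
\noindent\textbf{Keywords:} Lift; non-reversible; relaxation time; exclusion process; hypocoercivity; octopus inequality.\par
\noindent\textbf{MSC Subject Classification:} 60J25, 60J27, 60K35, 47D07.
\end{abstract}

\section{Introduction}

Let $r(\eta,\xi)$ be the jump rates of an irreducible Markov chain on a finite set $\Omega$ that is reversible with respect to a probability measure $\nu$. Following \cite{CLP}, a \emph{lift} of this chain is a Markov process $(\eta_t,p_t)_{t\ge0}$ with an auxiliary component $p_t$ and an invariant probability measure $\mu$, such that in stationarity $\eta_t$ has law $\nu$ and makes on average $\nu(\eta)r(\eta,\xi)$ jumps from $\eta$ to $\xi$ per unit time. A lift thus uses the same moves equally often, but it may order them differently. If $(P_t)_{t\geq 0}$ is its transition semigroup and $L^2_0(\mu)$ is the space of square-integrable functions with mean zero, its \emph{relaxation time} is
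\[
 t_\rel\ =\ \inf\bigl\{t\ge0:\norm{P_t}_{L^2_0(\mu)\to L^2_0(\mu)}\le 1/e\bigr\}\,.
\]
The reversible chain has relaxation time $1/\lambda$, where $\lambda$ is its spectral gap. The basic problem about lifts is to decide when an explicit local rule reduces this to order $1/\sqrt\lambda$.

Such a speed-up was first proved for the walk on a cycle by Diaconis, Holmes and Neal \cite{DHN}. It holds for Langevin dynamics in convex potentials \cite{CLW,ELlifts}. Eberle and L\"orler \cite{EL} recently established it for random walks on abelian groups, as conjectured by Diaconis and Miclo \cite{DM}, by means of Chatterjee's singular value gap \cite{Cha}. Dubail \cite{Dub} treats persistent Metropolis chains. All these results use special geometry, and for one particle some assumption is unavoidable.

\begin{example}[A bottleneck]\label{ex:trees}
Let $\bbT_n$ be the graph on $n$ vertices obtained by joining the roots of two complete binary trees of equal height. The walk that crosses each edge at rate one has relaxation time of order $n$. It changes from one tree to the other at a mean rate of order $1/n$, and so does each of its lifts. Therefore no lift relaxes faster by more than a constant factor. This is the conductance bound of Chen, Lov\'asz and Pak \cite{CLP}.
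\end{example}

The purpose of this paper is to show that no such obstruction exists for indistinguishable particles at positive density. Consider the symmetric exclusion process on a connected graph, and write $\eta_x\in\{0,1\}$ for the occupation of the vertex $x$. Its spectral gap equals the gap $\lambda$ of a single walk \cite{CLR}. Give each edge a real variable $p_{xy}=-p_{yx}$, and run the following dynamics.
\begin{itemize}
\item A particle at $x$ jumps to a vacant neighbour $y$ at rate $1+\sign(p_{xy})$.
\item The edge variables evolve according to $\dot p_{xy}=2(\eta_x-\eta_y)$.
\item Each edge variable is resampled at rate $\gamma$ from the density $\frac12e^{-|p|}$.
\end{itemize}
Every edge is thus a one-way valve, which turns towards the endpoint that has been less occupied in the recent past. Theorem~\ref{thm:exclusion} shows that for $\gamma=\sqrt\lambda$ this lift satisfies
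\begin{equation}\label{eq:intro1}
 t_\rel\ \asymp\ \lambda^{-1/2}\,,
\end{equation}
with constants depending only on the maximal degree and the particle density. On a torus of side $L$ in any fixed dimension, the relaxation time drops from order $L^2$ to order $L$. On $\bbT_n$ it drops from order $n$ to order $\sqrt n$, which is far below what any lift of one walk can achieve.

The same mechanism works for $N$ unlabelled copies of an \emph{arbitrary} finite reversible chain. Let $\pi_*$ be the smallest stationary probability of a state and $Q_*$ the smallest stationary flow through an edge. Theorem~\ref{thm:copies} shows that for all $N\ge1/\pi_*$ and the best choice of $\gamma$,
\begin{equation}\label{eq:intro2}
 t_\rel\ \asymp\ \min\bigl(\lambda^{-1},(NQ_*\lambda)^{-1/2}\bigr)
\end{equation}
with universal constants. On $\bbT_n$, no lift at all improves on \eqref{eq:intro1} at density $1/2$ or on \eqref{eq:intro2}, see Theorem~\ref{thm:optimal}.\medskip

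Heuristically, density fluctuations follow a damped wave equation on the graph, whose lowest frequency is of order $\sqrt\lambda$. This picture does not give a proof. With about one particle per vertex, the noise and the nonlinearity on each edge are of order one, a general graph has no scaling limit, and $t_\rel$ concerns all observables on a space of exponential size.

Variational proofs of hypocoercivity \cite{AAMN,CLW} write a given function as the divergence of a regular vector field. In the language of \cite{EL}, they use the second-order collapse of the generator. Theorem~\ref{thm:criterion} below only requires an approximate solution of the divergence equation, because the error is absorbed by the first-order collapse, that is, by the randomness of the jumps. For particle systems the error comes from changing the position of one particle, and its size is an effective resistance. On every connected graph, effective resistances are at most $4\lambda^{-1/2}$. This is exactly the order that can be absorbed, and it is the reason why no geometric assumption is needed. For the exclusion process, the vector field is built from a Bochner identity whose curvature terms are the octopus operators of \cite{CLR}, and from an extension operator that shifts particles along electrical currents.\medskip

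The construction of the lift is not new in itself. Apart from the coordinatewise refreshment, it is a case of the discrete Hamiltonian dynamics with Laplace momenta of Barboni, Grazzi and Zanella \cite{BGZ}, who prove exponential convergence, lower bounds on relaxation times, and scaling limits that indicate ballistic behaviour. Our choice is to index the momenta by the edges of the one-particle graph. For one particle this gives a variant of the true self-avoiding walk, whose relaxation on the cycle is studied in \cite{ELsrw}. Many such walkers on the line form the bricklayer model \cite{TW,Mag}. Other lifts of one-dimensional exclusion were proposed in \cite{KK}, and the deterministic linear counterpart of our dynamics is second-order load balancing \cite{MGS}. We know of no earlier square-root bound for the relaxation time of a local lift of a particle system on general graphs.

Section~\ref{sec:general} contains the construction and the general criterion. Section~\ref{sec:particles} states the results for particle systems. The corresponding proofs are in Sections~\ref{sec:proofs1} and~\ref{sec:proofs2}, and two standard lemmas are proved in the appendix.

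\section{Local momenta and relaxation times}\label{sec:general}

\subsection{Construction of the lift}

Functions are complex-valued, and inner products are linear in the second argument. Let $E$ be a finite set. For each $e\in E$, let $r_e^+$ and $r_e^-$ be jump rates on $\Omega$ such that
\begin{equation}\label{eq:balance}
 \nu(\eta)\,r_e^+(\eta,\xi)\ =\ \nu(\xi)\,r_e^-(\xi,\eta)\qquad\text{and}\qquad r\ =\ \sum_{e\in E}(r_e^++r_e^-)\,.
\end{equation}
In our applications, $r^+_e$ and $r_e^-$ move a particle through the edge $e$ in the two directions. Denote the associated generators by $\calG_e^\pm f(\eta)=\sum_\xi r_e^\pm(\eta,\xi)(f(\xi)-f(\eta))$, and set
\[
 H\ =\ -\sum_{e}(\calG_e^++\calG_e^-)\,,\qquad \E(f,g)=\langle f,Hg\rangle\,,\qquad \E(f)=\E(f,f)\,.
\]
The operator $H$ is self-adjoint and non-negative on $L^2(\nu)$, with spectral gap $\lambda$. Given amplitudes $a_e\in(0,1]$, let
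\[
 B_e\ =\ a_e(\calG_e^+-\calG_e^-)\,,\qquad b_e(\eta)\ =\ 2a_e\sum_\xi\bigl(r_e^+(\eta,\xi)-r_e^-(\eta,\xi)\bigr)\,.
\]
Let $\kappa$ be the law on $\R$ with density $\frac12e^{-|p|}$, and let $\mu=\nu\otimes\kappa^{\otimes E}$. We write $s_e=\sign(p_e)$, and $\Pi_e$ for integration of $p_e$ with respect to $\kappa$.

\begin{definition}\label{def:lift}
The \emph{momentum lift} with refreshment rate $\gamma>0$ is the piecewise deterministic process on $\Omega\times\R^E$ in which $\eta$ jumps with rates
\[
 \sum_e\bigl((1+a_es_e)\,r_e^++(1-a_es_e)\,r_e^-\bigr)\,,
\]
the momenta solve $\dot p_e=b_e(\eta)$, and each $p_e$ is independently resampled from $\kappa$ at rate $\gamma$.
\end{definition}

Let $\D$ consist of the functions on $\Omega\times\R^E$ that are $C^1$ in $p$ and, together with their first derivatives, grow at most polynomially.

\begin{lemma}\label{lem:generator}
The momentum lift is a lift with invariant measure $\mu$. The space $\D$ is a core for its generator $\calL$ in $L^2(\mu)$, and on $\D$ we have $\calL=\calS+\calA$ and $\calL^*=\calS-\calA$, where
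\[
 \calS\ =\ -H+\gamma\sum_e(\Pi_e-I)\,,\qquad \calA\ =\ \sum_e\bigl(s_eB_e+b_e\partial_{p_e}\bigr)\,.
\]
Moreover, $\operatorname{Re}\langle u,\calL u\rangle=\langle u,\calS u\rangle$ for all $u\in\dom(\calL)$.
\end{lemma}

If $f$ depends only on $\eta$, then $\calL f=-Hf+\sum_es_eB_ef$, and hence
\begin{equation}\label{eq:collapse}
 \langle f,\calL f\rangle\ =\ -\E(f)\,,\qquad \norm{\calL f}^2\ =\ \norm{Hf}^2+\sum_e\norm{B_ef}^2\,.
\end{equation}
Thus the first- and second-order collapse in the sense of \cite{EL} are $-H$ and $-H^2-\sum_eB_e^*B_e$.

\subsection{Upper bounds from both collapses}

For $\tau>0$, let $\bbH_\tau\subseteq L^2_0(\nu)$ be the span of the eigenfunctions of $H$ with eigenvalues in $(0,1/\tau]$. Only these slow functions enter the following criterion.

\begin{theorem}\label{thm:criterion}
Let $\tau>0$ and $M\ge1$. Suppose that for every $g\in\bbH_\tau$ there are functions $F_e\colon\Omega\to\C$, $e\in E$, such that
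\begin{gather}
 \sum_e\norm{B_eg}^2\le M\E(g)\,,\qquad \sum_e\norm{F_e}^2\le M\E(g)\,,\tag{A}\label{A}\\
 \sum_{e,e'}\norm{B_{e'}F_e}^2\le M\norm{Hg}^2\,,\qquad \sum_e\E(F_e)\le M\tau\norm{Hg}^2\,,\tag{B}\label{B}\\
 \Bigl|\E(\varphi,g)-\sum_e\langle B_e\varphi,F_e\rangle\Bigr|^2\le M\tau\,\E(\varphi)\norm{Hg}^2\qquad\text{for all }\varphi\colon\Omega\to\C\,.\tag{C}\label{C}
\end{gather}
Then for every $\gamma>0$, with $T=\tau+1/\gamma+\gamma/\lambda$, the momentum lift satisfies
\[
 \norm{P_t}_{L^2_0(\mu)\to L^2_0(\mu)}\ \le\ \exp\Bigl(\frac\pi2-\frac{t}{36MT}\Bigr)\qquad\text{and}\qquad t_\rel\ \le\ 93\,MT\,.
\]
\end{theorem}

Condition \eqref{C} says that $\sum_eB_e^*F_e=Hg$ up to an error measured in the norm dual to $\E$. For a square-root speed-up one may take $\tau=\lambda^{-1/2}$, so the permitted error is large.

\begin{remark}
It is essential that $(F_e)$ need not be the gradient of $g$. For the exclusion process on at least three vertices, $F_e=B_eg/2$ solves the divergence equation exactly. However, if $g$ is a linear eigenfunction with eigenvalue $\lambda$, this choice satisfies \eqref{B} only with $M$ at least of order $1/\lambda$, because $B_eg$ contains the rapidly varying factor $1_{\{\eta_x\ne\eta_y\}}$.
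\end{remark}

\subsection{Lower bounds}

We use two known bounds. The first is the singular value bound of \cite{EL}, and the second is the conductance bound of \cite{CLP}.

\begin{lemma}\label{lem:lower}
\begin{enumerate}[(i)]
\item For all non-zero $f\in\dom(\calL)\cap L_0^2(\mu)$, we have $t_\rel\ge(1-e^{-1})\norm f/\norm{\calL f}$.
\item For every lift and every set $\emptyset\ne A\subsetneq\Omega$,
\[
 t_\rel\ \ge\ (1-e^{-1})\,\frac{\nu(A)\nu(A^c)}{\operatorname{Fl}(A)}\,,\qquad\text{where}\quad \operatorname{Fl}(A)=\sum_{\eta\in A,\,\xi\notin A}\nu(\eta)r(\eta,\xi)\,.
\]
\end{enumerate}
\end{lemma}

\section{Particle systems}\label{sec:particles}

\subsection{Copies of an arbitrary reversible chain}

Let $q(x,y)$ be the rates of an irreducible chain on a finite set $X$ with $|X|\ge2$, reversible with respect to $\pi$ and with spectral gap $\lambda$. Let $E$ be the edge set of its transition graph, and fix an orientation $e=(x,y)$ of each edge. Put
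\[
 Q_e=\pi(x)q(x,y)\,,\qquad Q_*=\min_{e\in E}Q_e\,,\qquad \pi_*=\min_{x\in X}\pi(x)\,.
\]
The occupation numbers $\eta=(\eta_x)_{x\in X}$ of $N$ independent copies form a reversible chain with a multinomial invariant law $\nu$ and the same gap $\lambda$. Let $r_e^+$ move one particle from $x$ to $y$ at rate $\eta_xq(x,y)$, and let $r_e^-$ move one from $y$ to $x$ at rate $\eta_yq(y,x)$. Then \eqref{eq:balance} holds. We choose $a_e=\sqrt{Q_*/Q_e}$.

\begin{theorem}\label{thm:copies}
Let $N\ge1/\pi_*$ and $\Lambda=\max\bigl(\lambda,\sqrt{NQ_*\lambda}\,\bigr)$. For every $\gamma>0$, the momentum lift of $N$ copies satisfies
\[
 \frac1{5\Lambda}\ \le\ t_\rel\ \le\ 11000\,\Bigl(\frac1\gamma+\frac\gamma{\Lambda^2}\Bigr)\,.
\]
In particular, $t_\rel\asymp1/\Lambda$ for $\gamma=\Lambda$, with universal constants.
\end{theorem}

If the total jump rate from each state is at most one, then $Q_*\le\pi_*$. This gives the following consequence.

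\begin{corollary}\label{cor:universal}
For every finite irreducible reversible chain with total jump rates at most one and every $N\ge1/Q_*$, the momentum lift of $N$ copies with $\gamma=\Lambda$ has $t_\rel\le22000\,\lambda^{-1/2}$.
\end{corollary}

For the walk that crosses each edge of a connected graph on $n$ vertices at rate one, we have $\pi_*=Q_*=1/n$. Theorem~\ref{thm:copies} then gives a square-root speed-up with $N=n$ particles, whatever the degrees are.

\subsection{The exclusion process}

Let $\Gamma=(V,E)$ be a connected simple graph with $n\ge2$ vertices. Let $\lambda$ be the spectral gap of the walk that crosses each edge at rate one. For $0<k<n$, let $\nu$ be the uniform law on $\Omega=\{\eta\in\{0,1\}^V:\sum_x\eta_x=k\}$. For $e=(x,y)$, let $r_e^+$ and $r_e^-$ exchange $\eta_x$ and $\eta_y$ at rates $\eta_x(1-\eta_y)$ and $\eta_y(1-\eta_x)$, respectively.

Then $-H$ generates the symmetric exclusion process. By the theorem of Caputo, Liggett and Richthammer \cite{CLR}, its spectral gap equals $\lambda$ for every $k$. With $a_e=1$ we have $b_e=2(\eta_x-\eta_y)$, and Definition~\ref{def:lift} is the process described in the introduction.

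\begin{theorem}\label{thm:exclusion}
For all $d\ge1$ and $\delta\in(0,1/2]$ there is a finite constant $C(d,\delta)$ with the following property. If $\Gamma$ has maximal degree at most $d$ and $\delta\le k/n\le1-\delta$, then for every $\gamma>0$ the lifted exclusion process satisfies
\[
 \frac{1-e^{-1}}{\sqrt{\lambda^2+2\lambda}}\ \le\ t_\rel\ \le\ C(d,\delta)\Bigl(\frac1\gamma+\frac\gamma\lambda\Bigr)\,.
\]
In particular, since $\lambda\le 2d$, we have $t_\rel\asymp\lambda^{-1/2}$ for $\gamma=\sqrt\lambda$.
\end{theorem}

The bound is, for example, uniform over all finite connected subgraphs of a given lattice, including percolation clusters and fractals. The dynamics uses no global information about $\Gamma$ other than the choice of $\gamma$.

\subsection{Optimality among all lifts}

\begin{theorem}\label{thm:optimal}
On the graph $\bbT_n$ of Example~\ref{ex:trees}, we have $1/(2n)\le\lambda\le4/n$, and the following holds.
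\begin{enumerate}[(i)]
\item Every lift of $N\ge1$ unlabelled independent walks has $t_\rel\ge n/(9\sqrt N)$.
\item Every lift of the exclusion process with $k=n/2$ has $t_\rel\ge\sqrt n/20$.
\item Every lift of $N\geq 1$ labelled independent walks has $t_\rel\ge n/7$.
\end{enumerate}
\end{theorem}

Part (i) matches Theorem~\ref{thm:copies} for all $N\ge n$. It also shows that no lift achieves a square-root speed-up on $\bbT_n$ with $o(1/Q_*)$ particles. Part (ii) shows that the exponent $1/2$ in Theorem~\ref{thm:exclusion} cannot be improved by any other construction that works on all graphs. Part (iii) shows that the particles must be indistinguishable.

\begin{remark}[Scope]
Our results concern $L^2$-relaxation, and therefore the decay of the $\chi^2$-divergence and the variance of ergodic averages. They do not extend to worst-case total variation mixing on general graphs. For example, if the lifted exclusion process on $\bbT_n$ starts with one tree full and the other empty, then order $n$ particles must pass an edge whose rate is at most two. Note also that Theorem~\ref{thm:copies} needs at least $|X|$ copies. It accelerates the population, and it does not give a faster way to draw one sample from an exponentially large set $X$.
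\end{remark}

\section{Proofs for the general results}\label{sec:proofs1}

\begin{proof}[Proof of Lemma~\ref{lem:generator}]
The logarithm of the density of $\kappa$ is Lipschitz. Hence the flow $(\eta,p)\mapsto(\eta,p+tb(\eta))$ induces a strongly continuous group on $L^2(\mu)$. The space $\D$ is dense, invariant under this group and contained in the domain of its generator $\sum_eb_e\partial_{p_e}$, so it is a core. The jumps add the bounded operator $\calS+\sum_es_eB_e$. Expanding the transition function over the jump times gives the perturbation series for the sum of these two operators. Therefore $\calL=\calS+\calA$ on $\D$, and $\D$ is a core for $\calL$.

By \eqref{eq:balance}, $(\calG_e^\pm)^*=\calG_e^\mp\mp b_e/(2a_e)$ in $L^2(\nu)$, so that
\begin{equation}\label{eq:Bstar}
 B_e^*\ =\ -B_e-b_e\,.
\end{equation}
Integration by parts gives $\partial_{p_e}^*=-\partial_{p_e}+s_e$ on $\D$. The two terms $\mp s_eb_e$ cancel, so $\calA$ is antisymmetric on $\D$. The operator $\calS$ is bounded and self-adjoint. Since $\D$ is a core, the formulas for $\calL^*$ and $\operatorname{Re}\langle u,\calL u\rangle$ follow. In particular $\calL^*1=0$, so $\mu$ is invariant. Finally, $s_e$ has mean zero under $\kappa$, so the jump rates of $\eta$ average to $r$.
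\end{proof}

As in \cite{EL}, we pass from a resolvent estimate to the semigroup by Wei's theorem \cite[Theorem~1.3]{Wei}. It states that if $\calL$ generates a strongly continuous contraction semigroup $(P_t)$ on a complex Hilbert space, and $\norm{(\calL-i\omega)u}\ge\Psi\norm u$ for all $u\in\dom(\calL)$ and $\omega\in\R$, then $\norm{P_t}\le\exp(\pi/2-t\Psi)$ for all $t\geq0$. Our test function is linear in the momenta, as are the correctors in \cite{DMS,AAMN,CLW}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $u\in\dom(\calL)\cap L^2_0(\mu)$ with $\norm u=1$, let $\omega\in\R$, and put $\varepsilon=\norm{(\calL-i\omega)u}$. By Wei's theorem, and since $36(1+\pi/2)<93$, it suffices to show that $\varepsilon\ge1/(36MT)$.

\emph{Step 1: Reduction to slow functions.} Let $\Pi=\prod_e\Pi_e$ and $\bar u=\Pi u$. The projections $\Pi_e$ commute with each other and with $H$, and $\sum_e(I-\Pi_e)\ge I-\Pi$. Hence Lemma~\ref{lem:generator} gives
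\begin{equation}\label{eq:dissipation}
 \E(\bar u)+\gamma\norm{u-\bar u}^2\ \le\ \langle u,-\calS u\rangle\ \le\ \varepsilon\,.
\end{equation}
Let $f$ be the orthogonal projection of $\bar u$ onto $\bbH_\tau$. Then $\norm{\bar u-f}^2\le\tau\E(\bar u)$, so that
\begin{equation}\label{eq:flarge}
 1-\norm f^2\ \le\ \varepsilon T\,.
\end{equation}
Define $g=(H+\omega^2)^{-1}f\in\bbH_\tau$. Expanding in eigenfunctions of $H$, we obtain
\begin{equation}\label{eq:gbounds}
 \norm{Hg}\le1\,,\qquad \E(g)\le\frac1\lambda\,,\qquad \omega^2\E(g)\le\frac14\,,\qquad \omega^2\norm g^2\le\frac1{4\lambda}\,.
\end{equation}

\emph{Step 2: The test function.} Let $(F_e)$ be associated with $g$ as in the hypothesis, and set $\Phi=\sum_ep_eF_e\in\D$. Under $\kappa$, the means of $|p|$ and $p^2$ are $1$ and $2$. Thus \eqref{A}, \eqref{B} and \eqref{eq:gbounds} give
\begin{equation}\label{eq:Phi}
\begin{gathered}
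 \norm\Phi^2\le2M\E(g)\,,\qquad \norm{\calA g}^2\le M\E(g)\,,\\
 \langle\Phi,-\calS\Phi\rangle=2\sum_e\bigl(\E(F_e)+\gamma\norm{F_e}^2\bigr)\le2MT\,.
\end{gathered}
\end{equation}
By \eqref{eq:Bstar}, we have $\calA\Phi=W-\sum_eB_e^*F_e$, where
\[
 W\ =\ \sum_e(|p_e|-1)B_eF_e+\sum_{e\ne e'}s_{e'}p_e\,B_{e'}F_e\,.
\]
Clearly $\Pi W=0$. The summands of $W$ are pairwise orthogonal, except for those indexed by $(e,e')$ and $(e',e)$. Therefore, by \eqref{B},
\begin{equation}\label{eq:W}
 \norm W^2\ =\ \sum_e\norm{B_eF_e}^2+\sum_{e\ne e'}\bigl(2\norm{B_{e'}F_e}^2+\langle B_{e'}F_e,B_eF_{e'}\rangle\bigr)\ \le\ 3M\,.
\end{equation}

\emph{Step 3: The resolvent estimate.} Since $\omega^2g=f-Hg$,
\begin{multline*}
 (\calS-\calA+i\omega)(\Phi-i\omega g)\\
 =\ f+i\omega Hg+\Bigl(\sum_eB_e^*F_e-Hg\Bigr)+\calS\Phi+\bigl(i\omega\Phi+i\omega\calA g-W\bigr)\,.
\end{multline*}
We take the inner product with $u$. As $T\ge2/\sqrt\lambda$, the left-hand side contributes at most $\varepsilon\norm{\Phi-i\omega g}\le\varepsilon\sqrt{4M/\lambda}\le\varepsilon MT$ in modulus. The five terms on the right-hand side contribute as follows.
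\begin{itemize}
\item The first gives $\norm f^2$.
\item The second gives $i\omega\langle f,Hg\rangle$, which is purely imaginary.
\item The third depends only on $\eta$. By \eqref{C} with $\varphi=\bar u$ and \eqref{eq:dissipation}, it gives at most $\sqrt{\varepsilon M\tau}$ in modulus.
\item The fourth gives at most $\sqrt{2\varepsilon MT}$ in modulus, by the Cauchy--Schwarz inequality for $-\calS$, \eqref{eq:dissipation} and \eqref{eq:Phi}.
\item The fifth is annihilated by $\Pi$. By \eqref{eq:gbounds}--\eqref{eq:W}, its norm is at most $(1/\sqrt2+1/2+\sqrt3)\sqrt M\le3\sqrt M$. By \eqref{eq:dissipation}, it gives at most $3\sqrt{\varepsilon M/\gamma}$ in modulus.
\end{itemize}
Taking real parts and using \eqref{eq:flarge}, we find $1\le2z+\frac{11}2\sqrt z$ for $z=\varepsilon MT$. This forces $z>1/36$.
\end{proof}

\section{Proofs for particle systems}\label{sec:proofs2}

For a function $u$ on the vertices of a graph and an edge $e=(x,y)$, write $\nabla_eu=u(y)-u(x)$. The next lemma will bound effective resistances by a multiple of $\lambda^{-1/2}$. Bounds of this kind are known in terms of hitting times, see Oliveira and Peres \cite{OP}.

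\begin{lemma}\label{lem:osc}
For every real function $u$ on a finite connected graph and all vertices $x,x'$,
\[
 |u(x)-u(x')|^2\ \le\ 4\Bigl(\sum_vu(v)^2\Bigr)^{1/2}\Bigl(\sum_e(\nabla_eu)^2\Bigr)^{1/2}\,.
\]
\end{lemma}

\subsection{Bounds for independent copies}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Multiplying $q$ and $\gamma$ by a constant multiplies $\calL$ and $\Lambda$ by the same constant. We may therefore assume that $NQ_*=1$. Then $\Lambda=\max(\lambda,\sqrt\lambda)$, and $a_e=c_e^{-1/2}$ with $c_e=NQ_e\ge1$. Note that $N\ge2$. Put $\tau=\lambda^{-1/2}$.

We identify $L^2(\nu)$ with the space of symmetric functions in $L^2(X^N,\pi^{\otimes N})$. Then $H=\sum_iH_i$, where $-H_i$ is the one-particle generator acting on the $i$-th variable. Let $\E'$ be the corresponding Dirichlet form on $X^{N-1}$. For $e=(x,y)$ and $\mathbf z\in X^{N-1}$, set $\partial_eg(\mathbf z)=g(y,\mathbf z)-g(x,\mathbf z)$. Then
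\begin{equation}\label{eq:bochnerfree}
\begin{gathered}
 \E(\varphi,g)=\sum_ec_e\langle\partial_e\varphi,\partial_eg\rangle\,,\\
 \sum_ec_e\,\E'(\partial_eg)=\sum_{i\ne j}\langle H_ig,H_jg\rangle\le\norm{Hg}^2\,.
\end{gathered}
\end{equation}

\emph{Step 1: The cost of moving one particle.} Apply Lemma~\ref{lem:osc} to $u-\pi(u)$, and use $N\pi(v)\ge1$, $NQ_e\ge1$ and the Poincar\'e inequality. This gives
\[
 |u(x)-u(x')|^2\ \le\ 4N\tau\sum_eQ_e|\nabla_eu|^2\,.
\]
The same bound holds for complex $u$, by adding the bounds for the real and imaginary parts. For a symmetric function $\psi$ on $X^{N-1}$, let $\psi^{i\to v}$ be obtained by setting the $i$-th variable equal to $v\in X$. Applying the last bound in this variable, we get
\begin{equation}\label{eq:freeze}
 \norm{\psi^{i\to v}-\psi}^2\ \le\ \frac{4N\tau}{N-1}\,\E'(\psi)\ \le\ 8\tau\,\E'(\psi)\,.
\end{equation}

\emph{Step 2: The operators $B_e$.} Let $w_e=\frac12\bigl(1_{\{x\}}/\pi(x)+1_{\{y\}}/\pi(y)\bigr)$. Then $\pi(w_e^2)\le N/2$. If $\mathbf x_{-i}$ denotes $\mathbf x\in X^N$ without its $i$-th entry, then
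\begin{equation}\label{eq:Bfree}
 B_e\varphi(\mathbf x)\ =\ \frac{2\sqrt{c_e}}N\sum_{i=1}^Nw_e(x_i)\,\partial_e\varphi(\mathbf x_{-i})\,.
\end{equation}
Write $\psi=\partial_e\varphi$. Separating the diagonal and off-diagonal terms in the square gives
\begin{equation}\label{eq:Bnorm}
 \norm{B_e\varphi}^2\ \le\ 2c_e\norm\psi^2+4c_e\bigl\lVert\tfrac12(\psi^{1\to x}+\psi^{1\to y})\bigr\rVert^2\,.
\end{equation}
By \eqref{eq:freeze} and \eqref{eq:bochnerfree}, it follows that $\sum_e\norm{B_e\varphi}^2\le10\,\E(\varphi)+64\tau\norm{H\varphi}^2$. In particular,
\begin{equation}\label{eq:Bslow}
 \sum_e\norm{B_e\varphi}^2\ \le\ 74\,\E(\varphi)\qquad\text{for all }\varphi\in\C\oplus\bbH_\tau\,.
\end{equation}

\emph{Step 3: The upper bound.} If $\lambda>1$, we use that $-\calS\ge\min(\lambda,\gamma)$ on $L^2_0(\mu)$. This gives $t_\rel\le\max(1/\lambda,1/\gamma)\le1/\gamma+\gamma/\Lambda^2$.

Now let $\lambda\le1$, so that $\tau\ge1$ and $\Lambda^2=\lambda$. For $g\in\bbH_\tau$, we turn $\partial_eg$ into a function of $N$ particles by deleting a uniformly chosen one:
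\[
 F_e(\mathbf x)\ =\ \frac{\sqrt{c_e}}{2N}\sum_{i=1}^N\partial_eg(\mathbf x_{-i})\,.
\]
By convexity and \eqref{eq:bochnerfree},
\[
 \sum_e\norm{F_e}^2\le\tfrac14\E(g)\,,\qquad \sum_e\E(F_e)\le\tfrac14\norm{Hg}^2\,.
\]
The function $g$ is a linear combination of products of one-particle eigenfunctions whose eigenvalues sum to at most $1/\tau$. Passing to $\partial_eg(\mathbf x_{-i})$ replaces one factor by a constant, and does not increase this sum. Hence $F_e\in\C\oplus\bbH_\tau$. Applying \eqref{eq:Bslow} to $g$ and to each $F_e$ proves \eqref{A} and \eqref{B} with $M=74$.

To prove \eqref{C}, write $\psi=\partial_eg$ and note that
\[
 F_e(v,\cdot)\ =\ \frac{\sqrt{c_e}}2\Bigl(\psi+\frac1N\sum_{i=1}^{N-1}(\psi^{i\to v}-\psi)\Bigr)\,.
\]
By \eqref{eq:Bfree} and symmetry,
\[
 \langle B_e\varphi,F_e\rangle\ =\ \sqrt{c_e}\,\bigl\langle\partial_e\varphi,F_e(x,\cdot)+F_e(y,\cdot)\bigr\rangle\ =\ c_e\langle\partial_e\varphi,\partial_eg+R_e\rangle\,,
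\]
where $\norm{R_e}^2\le4\tau\,\E'(\partial_eg)$ by the first inequality in \eqref{eq:freeze}. Summing over $e$ and using the Cauchy--Schwarz inequality and \eqref{eq:bochnerfree} gives \eqref{C}, even with $M=4$. Since $\tau\le\frac12(1/\gamma+\gamma/\lambda)$ and $93\cdot74\cdot\frac32<11000$, Theorem~\ref{thm:criterion} yields the upper bound.

\emph{Step 4: The lower bound.} Let $f(\mathbf x)=\sum_iu(x_i)$, where $u$ is a one-particle eigenfunction with eigenvalue $\lambda$. Each $\partial_ef$ is constant, so \eqref{eq:Bnorm} gives $\sum_e\norm{B_ef}^2\le6\lambda\norm f^2$. By \eqref{eq:collapse}, $\norm{\calL f}^2\le7\Lambda^2\norm f^2$. Lemma~\ref{lem:lower}(i) completes the proof, as $(1-e^{-1})/\sqrt7>1/5$.
\end{proof}

\subsection{Bounds for the exclusion process}

Permutations $\sigma$ of the vertices act unitarily by $U_\sigma f(\eta)=f(\eta\circ\sigma)$, and $U_\sigma U_{\sigma'}=U_{\sigma\sigma'}$. We identify a pair of vertices with its transposition and write $h_{xy}=I-U_{(xy)}$. Then $h_e^2=2h_e$, and for $e=(x,y)$,
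\begin{equation}\label{eq:exclusionforms}
\begin{gathered}
 H=\sum_eh_e\,,\qquad B_e=(\eta_y-\eta_x)h_e\,,\\
 \E(\varphi,g)=\frac12\sum_e\langle h_e\varphi,h_eg\rangle=\frac12\sum_e\langle B_e\varphi,B_eg\rangle\,.
\end{gathered}
\end{equation}
The function $B_eg$ vanishes unless $\eta_x\ne\eta_y$. We first show that it varies slowly in the remaining coordinates. We then extend it from the set $\{\eta_x=1,\eta_y=0\}$, with a controlled error, to a function that varies slowly in all coordinates.

Let $V_x$ be the set of neighbours of $x$, and let $d_x=|V_x|$. Denote by $\Gamma^x$ the graph obtained by deleting $x$ and joining all pairs of vertices in $V_x$. For $e=(x,y)$, let $E_e$ be the edge set of $(\Gamma^x)^y$. It consists of the edges of $\Gamma$ that are disjoint from $e$, together with all pairs in $(V_x\cup V_y)\setminus\{x,y\}$.

\begin{lemma}[Bochner identity]\label{lem:bochner}
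On every graph,
\begin{equation}\label{eq:bochner}
 \norm{Hg}^2\ =\ \frac14\sum_{\substack{e,e'\in E\\ e\cap e'=\emptyset}}\norm{h_{e'}h_eg}^2+\sum_{x\in V}\langle g,O_xg\rangle\,,
\end{equation}
where the operators $O_x=d_x\sum_{y\in V_x}h_{xy}-\sum_{\{y,z\}\subseteq V_x}h_{yz}$ are non-negative. If all degrees are at most $d$, then
\begin{equation}\label{eq:hessian}
 \sum_{e\in E}\sum_{e'\in E_e}\norm{h_{e'}h_eg}^2\ \le\ C(d)\,\norm{Hg}^2\,.
\end{equation}
\end{lemma}

Splitting off the commuting pairs of moves is the method of \cite{BCDP}, and $O_x\ge0$ is a special case of the octopus inequality \cite[Theorem~2.3]{CLR}. We prove this case directly, since \eqref{eq:hessian} also requires the kernel of $O_x$.

\begin{proof}
\emph{Step 1: The identity.} For distinct vertices $x,y,z$, two of the values $\eta_x,\eta_y,\eta_z$ agree. Hence $\sum_\sigma\operatorname{sgn}(\sigma)U_\sigma=0$, where the sum runs over the permutations of $\{x,y,z\}$. This can be rewritten as
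\[
 h_{xy}h_{xz}+h_{xz}h_{xy}\ =\ h_{xy}+h_{xz}-h_{yz}\,.
\]
Together with $h_e^2=2h_e$, this shows that the terms of $H^2=\sum_{e,e'}h_{e'}h_e$ with $e\cap e'\ne\emptyset$ add up to $\sum_xO_x$. For disjoint edges, $\frac14h_{e'}h_e$ is an orthogonal projection. This proves \eqref{eq:bochner}.

\emph{Step 2: The spectrum of $O_x$.} For $A\subseteq V$, let $K_A=\sum_{\{y,z\}\subseteq A}h_{yz}$. We use three standard facts, see \cite{Dia,Sag}. Under the permutations of $A$, the space $L^2(\nu)$ is an orthogonal sum of irreducible representations of shapes $(|A|-j,j)$ with $0\le j\le|A|/2$. On this shape, $K_A$ acts as the scalar $j(|A|+1-j)$. When one point is removed from $A$, this shape splits into the shapes $(|A|-1-i,i)$ with those $i\in\{j-1,j\}$ for which they exist.

Let $m=d_x$ and $A=V_x\cup\{x\}$. Then $O_x=mK_A-(m+1)K_{V_x}$. Its eigenvalues are therefore
\[
 j(j-1)\quad\text{for }i=j\,,\qquad (m+1-j)(m+2-j)\quad\text{for }i=j-1\,.
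\]
Each is either zero or at least $2$, and it is zero only for $i=j\in\{0,1\}$. Realise the shape $(m,1)$ as $\{c\in\C^A:\sum_vc_v=0\}$, with $U_\sigma1_v=1_{\sigma(v)}$ for the unit vectors $1_v$. Its part with $i=1$ is given by $c_x=0$. Consequently, if an element $Z$ of the group algebra of the permutations of $A$ annihilates the trivial representation and all $c\in\C^A$ with $c_x=\sum_vc_v=0$, then it annihilates the kernel of $O_x$, and
\begin{equation}\label{eq:Z}
 \norm{Zg}^2\ \le\ \tfrac12\norm Z^2\langle g,O_xg\rangle\,.
\end{equation}

\emph{Step 3: The additional pairs.} Fix $e=(x,y)$ and $e'=\{z,z'\}\in E_e$. If $e'\in E$, then $\norm{h_{e'}h_eg}^2$ occurs in \eqref{eq:bochner}.

If $z,z'\in V_x$, we apply \eqref{eq:Z} to $Z=h_{zz'}h_{xy}$. This is allowed because $h_{xy}c=(c_x-c_y)(1_x-1_y)$ is annihilated by $h_{zz'}$. Thus $\norm{h_{e'}h_eg}^2\le8\langle g,O_xg\rangle$. The case $z,z'\in V_y$ is symmetric.

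In the remaining case we may assume that $z\in V_x$ and $z'\in V_y\setminus V_x$. For $w\in V_x\setminus\{y\}$, choose a permutation $\sigma_w$ of $V_x$ with $\sigma_w(w)=y$ and $\sigma_w(y)=z$. Set
\[
 Z\ =\ h_{xy}+\sum_{w\in V_x\setminus\{y\}}U_{\sigma_w}h_{xw}\,.
\]
Then $Zc=\sum_{w\in V_x}(c_x-c_w)(1_x-1_y)$, so \eqref{eq:Z} applies, and $\norm Z\le2d$. Since $\sigma_w$ fixes $z'$, we have $h_{zz'}U_{\sigma_w}=U_{\sigma_w}h_{yz'}$. Applying $h_{zz'}$ to $Zg$ therefore gives
\[
 \norm{h_{zz'}h_{xy}g}\ \le\ 2\norm{Zg}+\sum_{w\in V_x\setminus\{y\}}\norm{h_{yz'}h_{xw}g}\,.
\]
Here $\{y,z'\}$ and $\{x,w\}$ are disjoint edges of $\Gamma$.

In all cases, $\norm{h_{e'}h_eg}^2$ is at most a constant depending on $d$ times a sum of terms of \eqref{eq:bochner}. The number of pairs $(e,e')$ that use a given term is bounded in terms of $d$. This proves \eqref{eq:hessian}.
\end{proof}

In the next lemma, a \emph{slice} of $\{0,1\}^Y$ is the set of configurations with a given number of particles. The norm $\norm\cdot_\Sigma$ refers to the uniform probability measure on $\Sigma$, and $\E_\Delta$ is the Dirichlet form of the exclusion process on a graph $\Delta$. Effective resistances refer to unit conductances.

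\begin{lemma}[Extension over a vertex]\label{lem:extension}
Let $\Delta$ be a connected graph on a finite set $Y$ with degrees at most $d$ and effective resistances at most $R$. Let $x\in Y$ and $\alpha\in\{0,1\}$. Let $\Sigma$ be a slice of $\{0,1\}^Y$, and regard $\Sigma'=\{\eta\in\Sigma:\eta_x=\alpha\}$ as a slice of $\{0,1\}^{Y\setminus\{x\}}$. Assume that $\rho=|\Sigma'|/|\Sigma|\ge\delta$. Then for every $\psi\colon\Sigma'\to\C$ there is $\hat\psi\colon\Sigma\to\C$ with
\[
 \norm{\hat\psi}_\Sigma^2\le C\norm\psi_{\Sigma'}^2\,,\qquad \E_\Delta(\hat\psi)\le C\,\E_{\Delta^x}(\psi)\,,\qquad \norm{\hat\psi-\psi}_{\Sigma'}^2\le CR\,\E_{\Delta^x}(\psi)\,,
\]
where $C$ depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
Let $m=|Y|$. We extend $\psi$ by zero to $\Sigma$, and write $\norm\cdot=\norm\cdot_\Sigma$. All distances are taken in $\Delta$.

\emph{Step 1: Construction.} For $z\in Y$, the unit electrical current from $x$ to $z$ is acyclic. It is therefore a convex combination of simple paths that follow its direction, see \cite[Chapter~3]{LP}. This gives a law $\mathbb P_z$ on simple paths from $x$ to $z$ with
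\begin{equation}\label{eq:flow}
 \sum_e\mathbb P_z(e\text{ lies on the path})^2\ \le\ R\,.
\end{equation}
For $z=x$, the path is trivial. To a path $x=v_0,v_1,\dots,v_l=z$ we associate the cycle $\theta$ with $\theta(x)=z$ and $\theta(v_i)=v_{i-1}$ for $1\le i\le l$. It moves every vertex other than $x$ by a distance of at most one. Define
\[
 \hat\psi\ =\ \frac1{\rho m}\sum_{z\in Y}\Ex_z[U_\theta\psi]\,.
\]
The first bound follows from the triangle inequality.

\emph{Step 2: A length function.} For a permutation $\sigma$ that fixes $x$, let $\ell(\sigma)=\norm{U_\sigma\psi-\psi}$. Then $\ell(\sigma^{-1})=\ell(\sigma)$ and $\ell(\sigma\sigma')\le\ell(\sigma)+\ell(\sigma')$. Summing over the edges of $\Delta^x$, we have
\[
 J\ :=\ \sum_{e}\ell(e)^2\ =\ 2\rho\,\E_{\Delta^x}(\psi)\,.
\]
For $v\in Y$, let $\ell_v$ be the maximum of $\ell((ww'))$ over all $w,w'\ne x$ within distance $3$ of $v$, with $\ell_v=0$ if there is no such pair. Two such vertices are joined in $\Delta^x$ by a path of at most six edges that stays within distance $3$ of $v$. Their transposition is a product of at most eleven transpositions along this path. Since the degrees are bounded, it follows that
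\begin{equation}\label{eq:ellv}
 \sum_{v\in Y}\ell_v^2\ \le\ CJ\,.
\end{equation}
Suppose that $\sigma$ fixes $x$ and moves each vertex by a distance of at most $3$. By its cycle decomposition, $\sigma$ is a product of transpositions $(v\ \sigma(v))$ in which each $v$ is used at most once. Hence
\begin{equation}\label{eq:ellsigma}
 \ell(\sigma)\ \le\ \sum_{v\in Y}\ell_v\ \le\ \sqrt{CmJ}\,.
\end{equation}

\emph{Step 3: The energy of $\hat\psi$.} Let $e=\{v,w\}$ be an edge of $\Delta$. If the endpoint $z$ is not in $e$, then $\theta^{-1}e\theta$ transposes two vertices that differ from $x$ and lie within distance $2$ of $v$. So $\norm{h_eU_\theta\psi}=\ell(\theta^{-1}e\theta)\le\ell_v$.

The two remaining endpoints are treated together. Let $\theta$ and $\theta'$ belong to paths that end at $v$ and $w$, respectively. Then
\[
 h_e(U_\theta+U_{\theta'})\psi\ =\ (U_\theta-U_{e\theta'})\psi+(U_{\theta'}-U_{e\theta})\psi\,.
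\]
Both terms have norm $\ell(\sigma)$, where $\sigma=\theta^{-1}e\theta'$. This permutation fixes $x$, through $x\mapsto w\mapsto v\mapsto x$, and it moves every other vertex by a distance of at most $3$. By \eqref{eq:ellsigma}, we conclude that
\[
 \rho\,\norm{h_e\hat\psi}\ \le\ \ell_v+2\sqrt{CJ/m}\,.
\]
There are at most $dm/2$ edges. Squaring, summing and using \eqref{eq:ellv} proves the second bound.

\emph{Step 4: The error.} Every $\eta\in\Sigma$ has exactly $\rho m$ vertices $z$ with $\eta_z=\alpha$, and $U_\theta\psi(\eta)=0$ for all other endpoints $z$. If $\eta_x=\eta_z=\alpha$, then $\eta\circ\theta=\eta\circ\theta_0$, where $\theta_0=(xz)\theta$ and $(xx)$ is the identity. Thus
\[
 \hat\psi-\psi\ =\ \frac1{\rho m}\sum_{z\in Y}1_{\{\eta_z=\alpha\}}\,\Ex_z[U_{\theta_0}\psi-\psi]\qquad\text{on }\Sigma'\,.
\]
The permutation $\theta_0$ fixes $x$ and equals $(v_{l-1}v_l)\cdots(v_1v_2)$. So $\ell(\theta_0)$ is at most the sum of $\ell(e)$ over the edges of the path that do not contain $x$. By \eqref{eq:flow} and the Cauchy--Schwarz inequality, $\Ex_z[\ell(\theta_0)]\le\sqrt{RJ}$. Hence $\norm{1_{\Sigma'}(\hat\psi-\psi)}\le\sqrt{RJ}/\rho$, which gives the third bound.
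\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusion}]
If $Hf=\lambda f$, then $\norm{\calL f}^2=(\lambda^2+2\lambda)\norm f^2$ by \eqref{eq:collapse} and \eqref{eq:exclusionforms}. The lower bound follows from Lemma~\ref{lem:lower}(i).

For the upper bound, we verify the hypotheses of Theorem~\ref{thm:criterion} with $\tau=\lambda^{-1/2}\ge(2d)^{-1/2}$. Constants $C$ depend only on $d$ and $\delta$. Lemma~\ref{lem:osc} and the Poincar\'e inequality give $|u(v)-u(v')|^2\le4\tau\sum_e(\nabla_eu)^2$. By Dirichlet's principle, the effective resistances of $\Gamma$ are therefore at most $4\tau$.

Fix $e=(x,y)$. The graph $\Gamma^x$ is connected and has degrees at most $2d$. Extending a function on $\Gamma^x$ to $\Gamma$ by $u(x)=u(y)$ at most doubles its energy, so the effective resistances of $\Gamma^x$ are at most $8\tau$.

Let $g\in\bbH_\tau$ and $J_e=\sum_{e'\in E_e}\norm{h_{e'}h_eg}^2$. Let $\psi_e$ be the restriction of $B_eg$ to $\Omega_e=\{\eta_x=1,\eta_y=0\}$. Since $\nu(\Omega_e)\ge\delta^2$,
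\[
 \norm{\psi_e}^2_{\Omega_e}\le C\norm{h_eg}^2\,,\qquad \E_{(\Gamma^x)^y}(\psi_e)\le CJ_e\,.
\]
We apply Lemma~\ref{lem:extension} twice. First we extend $\psi_e$ to $\{\eta_x=1\}$, using the graph $\Gamma^x$, the vertex $y$ and $\alpha=0$. Here $\rho=(n-k)/(n-1)\ge\delta$. Then we extend the result to $\Omega$, using $\Gamma$, the vertex $x$ and $\alpha=1$. Here $\rho=k/n\ge\delta$. Call the resulting function $2F_e$. It satisfies
\begin{equation}\label{eq:Fe}
\begin{gathered}
 \norm{F_e}^2\le C\norm{h_eg}^2\,,\qquad \E(F_e)\le CJ_e\,,\\
 \norm{1_{\Omega_e}(2F_e-B_eg)}^2\le C\tau J_e\,.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:bochner}, $\sum_eJ_e\le C\norm{Hg}^2$. As $\sum_{e'}\norm{B_{e'}\varphi}^2=2\E(\varphi)$ for all $\varphi$, the first line of \eqref{eq:Fe} gives \eqref{A} and \eqref{B}.

The function $B_eg$ is invariant under the exchange of $\eta_x$ and $\eta_y$. Therefore
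\[
 \norm{1_{\{\eta_x\ne\eta_y\}}(2F_e-B_eg)}\ \le\ 2\norm{1_{\Omega_e}(2F_e-B_eg)}+2\norm{h_eF_e}\ \le\ C\sqrt{\tau J_e}\,.
\]
Since $B_e\varphi$ vanishes where $\eta_x=\eta_y$, \eqref{eq:exclusionforms} shows that
\[
 \E(\varphi,g)-\sum_e\langle B_e\varphi,F_e\rangle\ =\ \frac12\sum_{e=(x,y)}\bigl\langle B_e\varphi,1_{\{\eta_x\ne\eta_y\}}(B_eg-2F_e)\bigr\rangle\,.
\]
The Cauchy--Schwarz inequality now gives \eqref{C}. So Theorem~\ref{thm:criterion} applies with $M$ depending only on $d$ and $\delta$. Since $\tau\le\frac12(1/\gamma+\gamma/\lambda)$, the upper bound follows.
\end{proof}

\subsection{Lower bounds for arbitrary lifts}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The function that equals $1$ on the left tree and $-1$ on the right tree shows that $\lambda\le4/n$. For the converse bound, let $o$ be one of the roots. Give the bridge depth $0$, and give an edge inside a tree the depth of its lower endpoint. The path from $o$ to a vertex $v$ contains at most one edge $e_i$ of each depth $i$. By the Cauchy--Schwarz inequality, $(u(v)-u(o))^2\le4\sum_i2^{i/2}(\nabla_{e_i}u)^2$. An edge of depth $i$ lies on at most $2^{-i}n/2$ of these paths. Summing over $v$ gives $\lambda\ge1/(2n)$.

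The three lower bounds follow from Lemma~\ref{lem:lower}(ii). We use the elementary estimates $\binom mj\le2^m/\sqrt{m+1}$ and $\binom{2m}m\ge4^m/(2\sqrt m)$.

(i) Let $A$ be the event that more than $N/2$ particles are in the left tree. Then $1/4\le\nu(A)\le1/2$. To leave $A$, a particle must cross the bridge from the left root while exactly $\lfloor N/2\rfloor$ of the others are on the left. Hence
\[
 \operatorname{Fl}(A)\ =\ \frac Nn\,2^{-(N-1)}\binom{N-1}{\lfloor N/2\rfloor}\ \le\ \frac{\sqrt N}n\,.
\]
The claim follows since $\frac3{16}(1-e^{-1})>\frac19$.

(ii) The number $k=n/2$ is odd. The event $A$ that more than $k/2$ particles are on the left therefore has probability $1/2$, and
\[
 \operatorname{Fl}(A)\ \le\ \binom k{(k+1)/2}^2\Big/\binom{2k}k\ \le\ \frac2{\sqrt k}\,.
\]
The claim follows since $(1-e^{-1})/(8\sqrt2)>1/20$.

(iii) Let $A$ be the event that the first walk is on the left. Then $\nu(A)=1/2$ and $\operatorname{Fl}(A)=1/n$, and $(1-e^{-1})/4>1/7$.
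\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
(i) We have $P_tf-f=\int_0^tP_s\calL f\,\mathrm ds$. Hence $\norm{P_tf}\ge\norm f-t\norm{\calL f}$, which gives the claim.

(ii) Let $f=1_A(\eta)-\nu(A)$. In stationarity, the probability that $\eta_0\in A$ and $\eta_t\notin A$ is at most the expected number $t\operatorname{Fl}(A)$ of jumps out of $A$ up to time $t$. Hence $\langle f,P_tf\rangle\ge\norm f^2-t\operatorname{Fl}(A)$. The claim follows because $\norm f^2=\nu(A)\nu(A^c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
The function $\phi(t)=t|t|$ satisfies
\[
 \tfrac12(a-b)^2\ \le\ |\phi(a)-\phi(b)|\ \le\ (|a|+|b|)\,|a-b|\,.
\]
Let $u_0,\dots,u_l$ be the values of $u$ along a simple path from $x$ to $x'$. Then
\[
 (u_l-u_0)^2\ \le\ 2\sum_{i=1}^l\bigl(|u_{i-1}|+|u_i|\bigr)\,|u_i-u_{i-1}|\,.
\]
Since $\sum_i(|u_{i-1}|+|u_i|)^2\le4\sum_vu(v)^2$, the Cauchy--Schwarz inequality completes the proof.
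\end{proof}

\end{document}
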